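\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\PQ}{\mathsf{Q}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mult}{\operatorname{mult}}
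\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}
{\large\bf On graded presentations of deformed Hecke algebras\\ in arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\em Abstract.} Webster identified completions of affine Hecke algebras, and of their weighted and framed generalizations, with completions of graded algebras of KLR type. His isomorphisms allow the Hecke parameter to be deformed only in characteristic $0$. We determine, block by block and in all four of his types, exactly when this hypothesis can be removed. In that range we construct isomorphisms over every complete Noetherian local ring, and outside it we prove that the generic deformations are not isomorphic.

We solve the same problem for Ariki--Koike algebras, where the range is larger. For example, a block of the Hecke algebra of $S_n$, deformed over a power series ring of characteristic $p$, has a graded form if and only if its weight is less than $p$.
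\end{quote}

\section{Introduction}

Let $\K$ be a field and let $q\in\K$ be a root of unity of order $e\geq 2$. Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rou} showed that Hecke algebras of type A at $q$ can be described by the KLR algebras of the $e$-cycle, which are graded. Webster \cite{Web} proved such an isomorphism, after completion, for four types of algebras: the affine Hecke algebra (type O), a weighted version containing the affine $q$-Schur algebra (type W), a framed version (type F), and a version with both features (type WF).

He also showed that these isomorphisms survive when $q$ is deformed to $q\exp(h)$. On the KLR side, one adds the parameter $h$ to the polynomials defining the relations. Since $h$ has degree 2, this gives a graded presentation of the deformed Hecke algebra. The proof uses the exponential, and the introduction of \cite{Web} leaves open whether there is a counterpart in characteristic $p$. We answer this question. The answer depends on the block.

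Fix a content $\al=\sum_{i=0}^{e-1}a_i\al_i$, so that there are $a_i$ strands with eigenvalue $q^i$, and let $n=\sum a_i$. Fix labels $r_1,\dots,r_\ell\in\{0,\dots,e-1\}$ for the red lines, and write $\Lambda=\sum_j\Lambda_{r_j}=\sum_i\ell_i\Lambda_i$. In types O and W we have $\ell=0$. Put
\[
m=\min_i a_i,\qquad \ell_*=\max\{\ell_i\mid a_i=m\},\qquad \nu=\nu(\Lambda,\al)=\max(m,\ \ell m-\ell_*).
\]
In any of the four types, let $\hH_\al(\pq,\PQ_\bullet)$ and $\hR_\al(h,\Bz)$ be the completed Hecke and KLR algebras of content $\al$, with all positions of the strands allowed. We recall them in Section \ref{sec:poly}. The {\bf generic parameters} are
\begin{equation}\label{eq:generic}
S=\K[[h,z_1,\dots,z_\ell]],\qquad \pq=q(1+h)^{1/e},\qquad \PQ_j=\pq^{r_j}(1+z_j).
\end{equation}
The root exists because $e$ is invertible in $\K$. A {\bf generic isomorphism} is a $\K$-algebra isomorphism between the Hecke and KLR algebras over this ring which maps $S$ onto $S$. It may change coordinates on $S$, and it need not respect idempotents or polynomial subalgebras.

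\begin{theorem}\label{thm:main}
The following hold in each of the types O, W, F and WF.
\begin{enumerate}
\item Let $S$ be a complete Noetherian local ring with residue field $\K$, and let $\pq,\PQ_j\in S$ be any lifts of $q,q^{r_j}$. If $\nu!$ is invertible in $S$, then there are $z_1,\dots,z_\ell$ in the maximal ideal and an $S$-algebra isomorphism
\[\hH_\al(\pq,\PQ_\bullet)\cong\hR_\al(\pq^e-1,\Bz).\]
It preserves the idempotents and the polynomial subalgebra, and descends to the cyclotomic and steadied quotients.
\item If $\K$ has characteristic $p>0$, then a generic isomorphism exists if and only if $\nu<p$.
\end{enumerate}
\end{theorem}

Figure \ref{fig:table} collects this criterion and those for cyclotomic quotients stated below.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l}
Algebra & A generic isomorphism exists exactly when\\ \hline
types O and W & $m<p$\\
types F and WF & $m<p$ and $\ell m-\ell_*<p$\\
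Ariki--Koike algebra & $\nu(\Lambda,\al^+)<p$, or $(\Lambda,\al^+)$ is exceptional\\
Hecke algebra of $S_n$ & the block has weight less than $p$
\end{tabular}
\caption{The criteria in characteristic $p$}\label{fig:table}
\end{figure}

\begin{remark}
The isomorphisms of Miemietz and Stroppel \cite{MiS} and of Maksimau and Stroppel \cite{MaS} hold in any characteristic, but do not deform $q$. The closest earlier result with $q$ deformed is the KLR-like presentation of cyclotomic Hecke algebras by Hu and Mathas \cite{HM}. It corresponds to our algebra $A^\times$ below, whose relations are not homogeneous when $h$ has positive degree. Evseev and Mathas \cite{EM} study graded deformations on the KLR side. Our problem is to compare these two kinds of deformation.
\end{remark}

\begin{remark}
In \cite{Web}, the eigenvalues may lie in several $q$-orbits. Theorem \ref{thm:main} then holds with $\nu$ replaced by its maximum over the orbits: our substitutions can be made one orbit at a time, and extra orbits do not affect our obstructions. If $q$ is not a root of unity, every orbit behaves as in the case $m=0$, and there is no condition.
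\end{remark}

\subsubsection*{Types O and W}
The exponential is used in \cite{Web} to turn a translation into a multiplication. In characteristic $p$, no power series can do this, since a translation has order $p$. However, the functional equation is only needed at the dots on strands of one label. These are the roots of a polynomial of degree $m$ with central coefficients. If we let the coefficients of the substitution be central too, then a truncated exponential of degree $m$ suffices.

\subsubsection*{Types F and WF}
Here the substitution must also send the parameters $z_j$ to scalars. We arrange this by a summation by parts, which accounts for the term $\ell m-\ell_*$. Most of the obstructions come from a configuration of divisors in the parameter space, but one family needs a finer argument.

Call the components of the $e$-cycle with the vertices $\{i\mid a_i=m\}$ deleted its {\bf arcs}. In characteristic $p$, we call $(\Lambda,\al)$ {\bf exceptional} if $m=1$, $\ell=p$, $\ell_*=0$, and the labels $r_j$ do not all lie in one arc. In this case $\nu=p$.

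\subsubsection*{Cyclotomic quotients}
Let $\ell\geq1$. Let $H_\al$ be the block of content $\al$ of the Ariki--Koike algebra, which we assume to be nonzero, and let $R^\Lambda_\al(h,\Bz)$ be the deformed cyclotomic KLR algebra. These can be isomorphic even when the affine algebras are not. Let $\Lambda-\al^+$ be the dominant weight in the Weyl group orbit of $\Lambda-\al$.

A {\bf graded form} of an algebra over a power series ring $S$ is an isomorphism with $S\otimes_{S^\circ}H^\circ$. Here $S^\circ$ is the polynomial ring on some system of coordinates of $S$, all given the same positive degree, and $H^\circ$ is a graded $S^\circ$-algebra which is free of finite rank.

\begin{theorem}\label{thm:cyc}
Let $\K$ have characteristic $p>0$. For the generic parameters, the following are equivalent:
\begin{enumerate}
\item[(a)] there is a generic isomorphism $H_\al\cong R^\Lambda_\al(h,\Bz)$;
\item[(b)] $H_\al$ has a graded form;
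\item[(c)] $\nu(\Lambda,\al^+)<p$, or $(\Lambda,\al^+)$ is exceptional.
\end{enumerate}
If they hold, then for any lifts $\pq,\PQ_j$ to a complete Noetherian local ring with residue field $\K$, we have $H_\al\cong R_\al^\Lambda(\pq^e-1,\Bz)$ over that ring, for suitable $\Bz$.
\end{theorem}

The exceptional case does occur, for instance when $p=5$, $e=4$, $\Lambda=2\Lambda_0+3\Lambda_2$ and $\al=\delta+\al_0+\al_2$, where $\delta=\sum\al_i$. In level one, a block of weight $w$ has $\al^+=w\delta$, and the parameter $z_1$ plays no role. Thus we obtain:

\begin{corollary}
Let $\K$ have characteristic $p>0$. A block of weight $w$ of the Hecke algebra of $S_n$ over $\K[[h]]$, with $\pq=q(1+h)^{1/e}$, is isomorphic to the deformed cyclotomic KLR algebra if $w<p$. If $w\geq p$, it has no graded form.
\end{corollary}

The isomorphism in Theorem \ref{thm:cyc} is not explicit. We use a theorem of Hu and Shi \cite{HS} on centers to show that a deformation of a cyclotomic KLR algebra is trivial as soon as it is trivial in codimension one. Over the $p$-adic integers, the divisors that matter have characteristic $0$, and along them Webster's exponential is available. Reduction to small codimension in a parameter space is familiar from the theory of highest weight covers \cite{RSVV}.

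Two questions are not settled here. For the other finite rank quotients of types F and WF, Theorem \ref{thm:main} gives only a sufficient condition. Also, our obstructions concern power series rings of characteristic $p$, and do not decide what happens outside our range for a particular parameter in a ring such as $\Z_p$.

\section{Polynomial representations}\label{sec:poly}

We begin by describing all the algebras in one way, as operators on a sum of power series rings. Comparing such operators is the method of \cite{Rou,Web}; the description by chambers follows \cite{WebW,WebK}.

\subsection{The algebras}
Let $S$ be a complete Noetherian local ring, with $h,z_1,\dots,z_\ell$ in its maximal ideal. A {\bf strand} with label $i$ is a pair $\om=(i,a)$ with $1\leq a\leq a_i$. Let $P$ be the power series ring over $S$ with a variable $y_\om$ for each strand. Let $G=\prod_i S_{a_i}$ and $Z=P^G$.

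A {\bf link} $\mu$ is either a pair $(\om,\om')$ of strands with labels $i$ and $i+1$ modulo $e$, or a pair $(j,\om)$ where $\om$ has label $r_j$. Given a polynomial $\sigma$, set
\begin{equation}\label{eq:phi}
\vp_{(\om,\om')}=\begin{cases}y_{\om'}-y_\om& i\neq e-1,\\ y_{\om'}-\sigma(y_\om)& i=e-1,\end{cases}\qquad\qquad \vp_{(j,\om)}=y_\om-z_j.
\end{equation}
We write $\vp^+$ when $\sigma(y)=y+h$, and $\vp^\times$ when $1+\sigma(y)=(1+h)(1+y)$.

Fix real numbers $g$, the distance from a strand to its ghost, and $\vartheta_1,\dots,\vartheta_\ell$, the positions of the red lines. Types O and F are the case $g=0$. The hyperplanes $x_{\om'}=x_\om$, $x_{\om'}=x_\om+g$ (for $\om\neq\om'$) and $x_\om=\vartheta_j$ cut the real cone $\{x_{i,1}<x_{i,2}<\cdots\}$ into chambers, which we call {\bf loadings}. The sign of a link at a loading $x$ is the sign of $x_{\om'}-x_\om-g$ or of $x_\om-\vartheta_j$, respectively. Let $\BP=\bigoplus_xP1_x$.

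\begin{definition}\label{def:A}
Let $A(\vp)\subset\End_Z(\BP)$ be the algebra generated by:
\begin{itemize}
\item the projections to the summands, and multiplication by $P$;
\item the maps $f1_x\mapsto f\prod\vp_\mu\cdot1_{x'}$, where the product is over the links which are positive at $x$ and negative at $x'$;
\item the Demazure operator in $y_{i,a},y_{i,a+1}$ on $P1_x$, whenever $x_{i,a}=x_{i,a+1}$ defines a facet of $x$.
\end{itemize}
We write $A^+(h,\Bz)=A(\vp^+)$ and $A^\times(h,\Bz)=A(\vp^\times)$.
\end{definition}

Let $\pi_x$ be the product of the $\vp_\mu$ over the links negative at $x$. It is symmetric in $y_{i,a},y_{i,a+1}$ whenever the corresponding Demazure operator is a generator at $x$. Conjugation by the $\pi_x$ reverses the convention for which direction of crossing carries the factor $\vp_\mu$, and this can be done separately for the two kinds of link.

The algebra $A^+(h,\Bz)$ is $\hR_\al(h,\Bz)$ in its faithful polynomial representation \cite{Rou,WebW}. We have placed the whole deformation on one edge of the cycle. Translating the variables $y_\om,z_j$ of label $i$ by $ih/e$ gives the convention of \cite{Web}, with $h/e$ on every edge.

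\begin{proposition}\label{prop:Hecke}
If $\pq^e=1+h$ and $\PQ_j=\pq^{r_j}(1+z_j)$, then $\hH_\al(\pq,\PQ_\bullet)\cong A^\times(h,\Bz)$.
\end{proposition}
\begin{proof}
In \cite{Web}, each algebra on the Hecke side acts on a sum of Laurent polynomial rings, as follows. Number the strands from the left and let $\partial_r=(X_{r+1}-X_r)^{-1}(s_r-1)$. A crossing of strands acts by $\partial_r$ if $g\neq0$, and by $(X_r-\pq X_{r+1})\partial_r$ if $g=0$. Moving the $r$th strand across the ghost of the $s$th, or across the $j$th red line, acts by $1$ in one direction, and by $X_r-\pq X_s$ or $X_r-\PQ_j$ in the other.

The proof of faithfulness given there works over $S$. Diagrams without bigons, one for each permutation, span over the Laurent polynomials, and their operators are triangular with non-zero-divisors as leading coefficients. Completion is a flat base change over the symmetric Laurent polynomials, so it preserves faithfulness.

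After completion, the part of content $\al$ of this module is $\BP$, where $X_\om=\pq^i(1+y_\om)$ for $\om$ of label $i$. The elements $X_{\om'}-\pq X_\om$ and $X_\om-\PQ_j$ are unit multiples of $\vp_\mu^\times$ when they correspond to a link $\mu$, and are units otherwise. The difference $X_\om-X_{\om'}$ is a unit multiple of $y_\om-y_{\om'}$ when the labels agree, and is a unit otherwise. Hence each matrix entry of an elementary diagram is multiplication by an element of $P$ on one summand, or a unit multiple of a generator. We obtain in this way all the Demazure generators and all the maps between adjacent loadings. The remaining generators are composites of the latter along generic line segments.
\end{proof}

We are free to rotate the labels. On the Hecke side this rescales the $X_\om$ and $\PQ_j$ by a power of $\pq$, and on the KLR side it translates some variables by $h$. So, until Section \ref{sec:cyc}, we assume that
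\begin{equation}\label{eq:rotate}
a_{e-1}=m,\qquad \ell_{e-1}=\ell_*.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $\vp,\vp'$ be two systems as in \eqref{eq:phi}. Let $\gamma$ be a continuous $S$-algebra automorphism of $P$ commuting with $G$, such that each $\gamma(\vp_\mu)$ is a unit multiple of $\vp'_\mu$. Then conjugation by $\gamma$ is an isomorphism $A(\vp)\cong A(\vp')$. It also gives isomorphisms of the cyclotomic and steadied quotients.
\end{lemma}
\begin{proof}
The element $\gamma(y_{i,a})-\gamma(y_{i,a+1})$ is divisible by $y_{i,a}-y_{i,a+1}$, since a transposition exchanges its two terms. The same holds for $\gamma^{-1}$, so the quotient is a unit. Thus conjugation preserves $P$, fixes the projections, and multiplies the other generators by units. Steadied quotients are defined by killing projections. The cyclotomic quotient of the type O algebra is defined by killing $\prod_j\vp_{(j,\om)}$ for $\om$ the leftmost strand, and this element is also matched up to a unit.
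\end{proof}

\subsection{Centers}
Now take the generic parameters \eqref{eq:generic}, and let $\vp$ be $\vp^+$ or $\vp^\times$. The $\vp_\mu$ are pairwise non-associate primes of $P$. Their product $\Pi$ lies in $Z$; we write $\Pi^+$ or $\Pi^\times$ when needed.

\begin{lemma}\label{lem:center}
A generic isomorphism restricts to an automorphism of $Z$ which sends $\Pi^\times$ to a unit multiple of $\Pi^+$.
\end{lemma}
\begin{proof}
The ring $P$ and the Demazure operators generate $\End_Z(P)$. Hence $A=A(\vp)$ becomes $\End_Z(\BP)$ when $\Pi$ is inverted, and its center is $Z$.

Let $\fp$ be a height one prime of $Z$ containing $\Pi$. The subspace $\bigoplus_x\pi_xP1_x$ is an $A$-submodule. Its localization at $\fp$ is not of the form $\fp^d\BP_\fp$, because every link takes both signs. So $A_\fp$ is properly contained in $\End(\BP_\fp)$, and is not a maximal order. Thus the prime factors of the squarefree element $\Pi$ are exactly the primes at which $A$ is not maximal.
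\end{proof}

Choose coordinates $Z=\K[[\mathbf t]]$. For a prime $\fp$, let $\mult_\fp f$ be the order of the Taylor expansion $f(\mathbf t+\boldsymbol\varepsilon)$, as a power series in $\boldsymbol\varepsilon$ over the residue field of $\fp$. It is independent of the coordinates and additive on products.

Call a prime $\fP$ of $P$ {\bf regular} if it contains no difference $y_{i,a}-y_{i,b}$ with $a\neq b$. The Jacobian of $Z\subset P$ is a product of such differences. So at a regular prime we can compute multiplicities in $P$, and we find
\begin{equation}\label{eq:mult}
\mult_{\fP\cap Z}\Pi=\#\{\mu\mid\vp_\mu\in\fP\}.
\end{equation}
A {\bf flat} is a regular prime generated by some of the $\vp^\times_\mu$.

By a grading of a complete local ring we mean an identification with the completion of a finitely generated $\Z_{\geq0}$-graded algebra whose degree zero part is $\K$. The completion of a graded domain is a domain, so minimal primes of homogeneous ideals are homogeneous.

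\begin{lemma}\label{lem:flats}
Suppose there is a generic isomorphism. Then $Z$ has a grading such that $S$ is a graded subring with coordinates of degree one, and $\fP\cap Z$ is homogeneous for every flat $\fP$.
\end{lemma}
\begin{proof}
Transport the grading from the KLR side, with degrees halved. Then $\Pi^\times$ is homogeneous up to a unit. Its Taylor coefficients show that each locus $\{\mult\Pi^\times\geq c\}$ is defined by a homogeneous ideal. Take $c=\mult_{\fP\cap Z}\Pi^\times$. By going down, a prime strictly inside $\fP\cap Z$ lies under a prime strictly inside $\fP$. The latter is regular and contains fewer of the $\vp^\times_\mu$. By \eqref{eq:mult}, $\fP\cap Z$ is therefore a minimal prime of this locus.
\end{proof}

\section{Types O and W}

\subsection{Truncated exponentials}
We construct our substitutions over $\Z[1/\nu!][[h,\Bz]]$ and specialize them afterwards. Let $\fn$ be the ideal generated by all the variables in use. On polynomials in a further variable $y$, define
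\[
\Theta f(y)=f(y+h),\qquad \Delta=\frac{\Theta-1}{h},\qquad L=\Delta-1.
\]
Thus $Lf(y)=0$ says that $f(y+h)=(1+h)f(y)$.

\begin{lemma}\label{lem:exp}
Let $F$ be homogeneous in all the variables and monic in $y$ of degree $d\geq1$, and suppose that $d!$ is invertible. Put
\[\widetilde F=\sum_{k=0}^d\Delta^kF,\qquad \exp_F(y)=\widetilde F(y)/\widetilde F(0).\]
Then $\exp_F\equiv1+y$ modulo $\fn^2$, and $L\exp_F$ is a unit multiple of $F$.
\end{lemma}
\begin{proof}
The polynomial $\Delta^kF$ is homogeneous with leading term $\frac{d!}{(d-k)!}y^{d-k}$. So $\widetilde F(0)\equiv d!$ modulo $\fn$, and $\widetilde F(y)-\widetilde F(0)\equiv d!\,y$ modulo $\fn^2$. The sum $L\widetilde F$ telescopes to $-F$.
\end{proof}

\subsection{Isomorphisms}
If $m=0$, no strand has label $e-1$, so $\vp^\times=\vp^+$ and there is nothing to prove. Assume $m\geq1$, and let
\[D(y)=\prod_{a=1}^m(y-y_{e-1,a})\in Z[y].\]
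We allow any $\ell$ in the next lemma.

\begin{lemma}\label{lem:criterion}
Let $b,\beta\in Z[y]$ be congruent to $1+y$ modulo $\fn^2$, with the coefficients of $\beta$ depending only on $h$ and $\Bz$. Suppose that
\begin{enumerate}
\item $D$ divides $Lb$;
\item $b(z_j)-\beta(z_j)$ is zero if $r_j\neq e-1$, and is divisible by $D(z_j)$ if $r_j=e-1$.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main}(1) holds, and there is a generic isomorphism whenever $\nu!\neq0$ in $\K$.
\end{lemma}
\begin{proof}
Put $z'_j=\beta(z_j)-1$ and $\gamma(y_\om)=b(y_\om)-1$. Then $\gamma$ is the identity modulo $\fn^2$, so it is an automorphism of $P$. It commutes with $G$ because $b$ has invariant coefficients. Form $\vp^\times$ with the parameters $\Bz'$ and $\vp^+$ with $\Bz$. In the three cases of \eqref{eq:phi}, $\gamma(\vp^\times_\mu)$ equals
\[
b(y_{\om'})-b(y_\om),\qquad b(y_{\om'})-b(y_\om+h),\qquad b(y_\om)-\beta(z_j),
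\]
where we used (1) in the second case. Each is divisible by $\vp^+_\mu$; in the third case this follows from (2). Since $\gamma(\vp_\mu^\times)\equiv\vp_\mu^+$ modulo $\fn^2$, the quotient has constant term $1$.

The change of variables $\Bz\mapsto\Bz'$ is also the identity modulo $\fn^2$, hence invertible. So there is a specialization to $S$ with $h\mapsto\pq^e-1$ and $z'_j\mapsto\pq^{-r_j}\PQ_j-1$. Now apply Proposition \ref{prop:Hecke} and Lemma \ref{lem:transport}. For the generic parameters, the images of $h,\Bz$ are coordinates on $S$, so we obtain a generic isomorphism.
\end{proof}

When $\ell=0$, we take $b=\exp_D$ and $\beta=1+y$. This proves the existence statements of Theorem \ref{thm:main} in types O and W. For example, if $m=1$ and $u$ is the dot on the strand with label $e-1$, then $b(y)=1+y/(1-u)$.

\subsection{Obstructions}
In the rest of this section, $\K$ has characteristic $p>0$.

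\begin{proposition}\label{prop:obs1}
In any of the four types, there is no generic isomorphism if $m\geq p$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:center}, it is enough to show that the statement
\begin{equation}\label{eq:ineq}
\mult_\fp\Pi\leq\hgt\fp\quad\text{for all primes $\fp\subset Z$ with $\fp\cap S=0$}
\end{equation}
fails for $\Pi^+$ and holds for $\Pi^\times$.

Consider the closed chain of $pe$ links
\[(0,1)\to(1,1)\to\cdots\to(e-1,1)\to(0,2)\to\cdots\to(e-1,p)\to(0,1).\]
The corresponding forms $\vp_\mu^+$ sum to $-ph=0$. They generate a prime of height $pe-1$ which meets $S$ in $0$. It is regular, since $y_{i,a}-y_{i,b}\equiv(a-b)h$ for $a,b\leq p$. By \eqref{eq:mult}, the multiplicity is at least $pe$, so \eqref{eq:ineq} fails.

On the Hecke side, let $\fp\cap S=0$ and choose $\fP$ over $\fp$, with residue field $K$. In $K^\times$, the element $\pq$ has infinite order, and the $\PQ_j$ lie in distinct cosets of $\pq^\Z$. Let $d_\xi$ be the number of strands with $X_\om=\xi$ in $K$. The coefficients of the polynomials $D_i=\prod_a(X-X_{i,a})$, minus their constant terms, are coordinates on $Z$ over $S$. Up to a unit, $\Pi^\times$ is the product of the resultants of $D_i(X)$ and $D_{i+1}(\pq X)$ and of the values $D_{r_j}(\PQ_j)$.

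Each of these values has multiplicity at most one, and vanishes only if $d_{\PQ_j}>0$. A resultant has multiplicity at most the degree of the greatest common divisor. Indeed, at each common root, with multiplicities $a\leq b$, add $\varepsilon$ to the factor $(X-\xi)^b$; this root then contributes $\varepsilon^a$ to the resultant. Hence
\[\mult_\fp\Pi^\times\leq\sum_\xi\min(d_\xi,d_{\pq\xi})+\#\{j\mid d_{\PQ_j}>0\}.\]
A coset of $\pq^\Z$ containing $N\geq1$ of the $X_\om$ contributes at most $N-1$ to the sum, since its top element contributes nothing. It also gives $N-1$ elements of $\fP$ of the form $X_{\om'}-\pq^cX_\om$, and a further element $X_\om-\pq^c\PQ_j$ if it contains $\PQ_j$. All these elements together form part of a system of coordinates on $P$. So their number is at most $\hgt\fP=\hgt\fp$.
\end{proof}

\begin{remark}
In types O and W, this proof only uses that $\pq$ has infinite order and $h\neq0$. So if $m\geq p$, no nonconstant deformation $\pq\in\K[[t]]$ matches the KLR algebra for any nonzero $h\in t\K[[t]]$.
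\end{remark}

\section{Types F and WF}

\subsection{Isomorphisms}
Put $m_j=m-1$ if $r_j=e-1$, and $m_j=m$ otherwise. Let
\begin{equation}\label{eq:F}
F(y)=\prod_{j=1}^\ell\prod_{s=1}^{m_j}(y-z_j+sh),
\end{equation}
with the convention that $F=y$ if this product is empty. When $m\geq1$, the product has $\ell m-\ell_*$ factors, so $\deg F\leq\nu$.

\begin{proposition}\label{prop:parts}
Let $m\geq1$. Put $\beta=\exp_F$, $f=L\beta$ and $M=-L\Theta^{-1}$. Then $\beta$ and
\[
b=\beta-\frac1{m!}\sum_{k=0}^{m-1}(\Theta^{-1}M^kf)\cdot\Delta^{m-1-k}D
\]
satisfy the hypotheses of Lemma \ref{lem:criterion}.
\end{proposition}
\begin{proof}
Every term of the sum lies in $\fn^2$, because $f\in\fn$ and $\Delta^{m-1-k}D\in\fn^{k+1}$. The Leibniz rule $L(uv)=\Theta u\cdot\Delta v+Lu\cdot v$ gives
\[L(\Theta^{-1}u\cdot v)=u\cdot\Delta v-Mu\cdot v.\]
So $L$ applied to the sum telescopes to $f\cdot\Delta^mD-M^mf\cdot D$. Since $\Delta^mD=m!$, we get $Lb=M^mf\cdot D/m!$, which proves (1).

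We have $hM=(1+h)\Theta^{-1}-1$. Hence $h^k(\Theta^{-1}M^kf)(z_j)$ is a linear combination of the values $f(z_j-sh)$ for $1\leq s\leq k+1$. These vanish when $k<m_j$, because $F$ divides $f$. The only term which can survive at $z_j$ is therefore the one with $k=m-1$ and $r_j=e-1$. It is a multiple of $D(z_j)$, which proves (2).
\end{proof}

This proves the existence statements of Theorem \ref{thm:main} in all types.

\subsection{Walls}
In the rest of this section, we use the generic parameters in characteristic $p>0$. For $s\in\Z$, set
\[w^\times_{jks}=(1+z_k)-(1+h)^s(1+z_j),\qquad w^+_{jks}=z_k-z_j-sh.\]
For $j\neq k$, call $(j,k,s)$ {\bf admissible} if the closed interval with endpoints $r_j$ and $r_k+se$ contains at most $a_i$ integers congruent to $i$ modulo $e$, for every $i$. This condition is the same for $(k,j,-s)$. A {\bf bad cycle} is a sequence of admissible triples
\[(j_1,j_2,s_1),\ (j_2,j_3,s_2),\ \dots,\ (j_\ell,j_1,s_\ell)\]
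where the $j_a$ are distinct and $\sum s_a=p$.

\begin{lemma}\label{lem:bad}
Suppose there is a bad cycle, and grade $S$ by giving some system of coordinates degree one. Then the $w^\times_{jks}$ for admissible triples are not all homogeneous up to units.
\end{lemma}
\begin{proof}
Otherwise they are unit multiples of linear forms, so any set of them generates a prime ideal. But the quotient of $S$ by those in a bad cycle is $\K[[h,z_{j_1}]]/(h^p)$.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $m<p\leq\nu$, then there is a bad cycle or $(\Lambda,\al)$ is exceptional.
\end{lemma}
\begin{proof}
We have $\ell m-\ell_*\geq p$, so $m\geq1$ and $\ell\geq2$. If $(j,k,s)$ is admissible and $s>0$, then so is $(j,k,s-1)$. Thus it is enough to find a cycle with $\sum s_a\geq p$. If all the $r_j$ lie in one arc, then every $(j,k,m)$ is admissible, and we obtain the sum $\ell m$.

In general, put $t=\max(\ell_*,1)$. Divide the indices $j$ into groups numbered $0,\dots,t-1$, so that no group repeats a label $i$ with $a_i=m$. Give an index $j$ in group $c$ the position $r_j-ce$. List the indices as $j_1,\dots,j_\ell$, with positions $v_1\geq\dots\geq v_\ell$, and set $v_{\ell+1}=v_1-te$.

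The gaps $v_a-v_{a+1}$ lie in $[0,e]$. This is clear if $t=1$, and otherwise it holds because each group contains the label $e-1$. A gap can be $0$ only at a label with $a_i>m$. So the interval from $r_{j_a}$ to $r_{j_a}+me-(v_a-v_{a+1})$ defines an admissible triple $(j_a,j_{a+1},s_a)$. These have $\sum s_a=\ell m-t$.

This sum is at least $p$ unless $\ell_*=0$ and $\ell m=p$. Then $m=1$ and $\ell=p$, because $p$ is prime and $m<p$.
\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{prop:obs2}
If there is a bad cycle, there is no generic isomorphism.
\end{proposition}
\begin{proof}
Given an admissible triple, choose distinct strands $\om_c$ with label congruent to $c$, for $c$ in its interval. Link consecutive ones, and link the two ends to $j$ and $k$. Modulo the resulting ideal $\fP$, the ring $P$ becomes a power series ring over $S/(w^\times_{jks})$, in which the elements $X_{\om_c}=\pq^{c-r_j}\PQ_j$ are distinct. So $\fP$ is a flat and $\fP\cap S=(w^\times_{jks})$. Given a generic isomorphism, Lemma \ref{lem:flats} would make all these ideals homogeneous, contradicting Lemma \ref{lem:bad}.
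\end{proof}

In the remaining case, we will extract from a generic isomorphism a solution of $\xi'=\xi$ modulo $y^p$ with nonzero constant term.

\begin{proposition}\label{prop:obs3}
If $(\Lambda,\al)$ is exceptional, there is no generic isomorphism.
\end{proposition}
\begin{proof}
Suppose there is one, and grade $Z$ by Lemma \ref{lem:flats}. Let $i_1<\dots<i_t=e-1$ be the labels with $a_i=1$, so $t\geq2$, and put $i_0=-1$. Define $c(j)$ by $i_{c(j)-1}<r_j<i_{c(j)}$. The elements $U_c=1+y_{i_c,1}$ for $1\le c\le t$ and $U_0=(1+h)U_t$ lie in $Z$. The equations
\[1+y_{i,1}=U_{c-1},\qquad 1+y_{i,2}=U_c\qquad(i_{c-1}<i<i_c)\]
define a flat $\fP$. Hence $C=Z/(\fP\cap Z)$ is graded. It is the power series ring over $S$ in $U_1-1,\dots,U_t-1$ and the elementary symmetric functions of $y_{i,3},y_{i,4},\dots$ for each $i$.

Let $\theta$ be one of the elements
\begin{equation}\label{eq:theta}
U_c-U_{c-1},\qquad U_{c(j)}-1-z_j,\qquad U_{c(j)-1}-1-z_j.
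\end{equation}
A single chain of links joining its two terms defines a flat $\fP_\theta$ with $\theta\in\fP_\theta\subset\fP+(\theta)$. The image of $\fP_\theta\cap Z$ in $C$ is then $\theta C$, so this ideal is homogeneous. In particular, the class of $\theta$ in the cotangent space of $C$ is homogeneous.

The classes of the $U_c-U_{c-1}$ are linearly independent, and their sum $-h$ has degree one. So they all have degree one. For each $j$, the other two classes in \eqref{eq:theta} are independent and their difference has degree one, so they also have degree one. Thus the classes of $h$, $z_j$ and $U_c-1$ lift uniquely to elements $\bar h$, $\bar z_j$ and $u_c$ of degree one. Here $\bar h,\bar z_j\in S$ and $u_0=u_t+\bar h$. The elements \eqref{eq:theta} are unit multiples of
\begin{equation}\label{eq:linear}
u_c-u_{c-1},\qquad u_{c(j)}-\bar z_j,\qquad u_{c(j)-1}-\bar z_j.
\end{equation}

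For $1\leq c\leq t$, consider the $S$-algebra map $C\to S[[y]]$ which sends $u_0,\dots,u_{c-1}$ to $y+\bar h$, sends $u_c,\dots,u_t$ to $y$, and kills the remaining coordinates. Let $\xi_c(y)$ be the image of $U_t$. By \eqref{eq:linear}, the elements $U_c,\dots,U_t$ map to $\xi_c$, and $U_0,\dots,U_{c-1}$ map to $(1+h)\xi_c$. These two series agree modulo $\bar h$, so $h/\bar h$ is a unit with constant term $1$. We also obtain
\begin{equation}\label{eq:xi}
\xi_c(\bar z_j)=1+z_j\ \text{ if }c\leq c(j),\qquad (1+h)\xi_c(\bar z_j-\bar h)=1+z_j\ \text{ if }c\geq c(j).
\end{equation}
So for each of the $p$ indices $j$, the difference $\xi_{c+1}-\xi_c$ vanishes at $\bar z_j$ or at $\bar z_j-\bar h$. It is also divisible by $\bar h$. Hence it has order at least $p+1$ at the maximal ideal.

The operator $\bar L\xi=(\xi(y+\bar h)-(1+h)\xi(y))/\bar h$ lowers this order by at most one. By \eqref{eq:xi}, $\bar L\xi_{c(j)}$ vanishes at $\bar z_j-\bar h$. Therefore the values of $\bar L\xi_1$ at the $p$ points $\bar z_j-\bar h$ have order at least $p$. For $d<p$, the $d$th divided differences of these values have order at least $p-d>0$. Modulo the maximal ideal of $S$, they equal the coefficient of $y^d$ in $\bar L\xi_1$.

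So the reduction $\xi\in\K[[y]]$ of $\xi_1$ satisfies $\xi'\equiv\xi$ modulo $y^p$. Its constant term is then $p!$ times its coefficient of $y^p$, which is $0$. But this constant term is $1$.
\end{proof}

Propositions \ref{prop:obs1}, \ref{prop:obs2} and \ref{prop:obs3}, with Lemma \ref{lem:cycles}, complete the proof of Theorem \ref{thm:main}.

\section{Cyclotomic quotients}\label{sec:cyc}

In this section, the numbers $a_i,m,\ell_*,\nu$, admissibility and the normalization \eqref{eq:rotate} all refer to $\al^+$, while $n$ remains the height of $\al$. Let $V=\Z_p[\zeta]$, where $\zeta$ is the root of unity of order $e$ lifting $q$. The formulas \eqref{eq:generic} also define generic parameters over $V[[h,\Bz]]$.

\subsection{Hecke algebras}
We use the following facts about $H_\al$ with generic parameters. It is free of finite rank. Its generic fiber is split semisimple, with characters $\chi_\la$ indexed by the $\ell$-multipartitions $\la$ of content $\al$, and the $X_r$ act diagonalizably with eigenvalues among the $\pq^c\PQ_j$ for $|c|<n$ \cite{AK}. Its special fiber is indecomposable \cite{LM}. It has a symmetrizing form $\tau=\sum_\la\chi_\la/\sch_\la$ \cite{MM}. By Chlouveraki and Jacon \cite[\S3]{CJ1}, the Schur element $\sch_\la$ is a unit multiple of
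\begin{equation}\label{eq:Schur}
\prod_{j,k=1}^\ell\ \prod_{(a,b)\in\la^j}\Big(\pq^{\la^j_a-a+(\la^k)'_b-b+1}\,\PQ_j\PQ_k^{-1}-1\Big),
\end{equation}
where the prime denotes the conjugate partition.

A factor is a unit unless its exponent has the form $r_k+se-r_j$, in which case it is a unit multiple of $w^\times_{jks}$. We then say that $(j,k,s)$ and $(k,j,-s)$ {\bf occur} in $\la$. For $j=k$, these factors correspond to the hooks of length $|s|e$. The first step of the next proof is a version of the abacus count in \cite{CJ2}.

\begin{lemma}\label{lem:occur}
For $j\neq k$, the triple $(j,k,s)$ occurs in some $\la$ of content $\al$ if and only if it is admissible. The triple $(j,j,s)$ occurs in some such $\la$ if and only if $0<|s|\leq m$.
\end{lemma}
\begin{proof}
We may assume that $d=r_k+se-r_j\geq0$. Let $B_j=\{r_j+\la^j_a-a\mid a\geq1\}$ and $B'=B_k+se$. We claim that
\begin{equation}\label{eq:beta}
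(j,k,s)\text{ occurs in }\la\iff B_j\not\subset B'.
\end{equation}
Let $\pi(x)$ be the number of elements of $B'$ greater than $x$, minus the same number for $B_j$. The complement of $B'$ consists of the integers $r_k+se+b-1-(\la^k)'_b$ for $b\geq1$. So the elements $x\in B_j\setminus B'$ correspond to the pairs $(a,b)$ of positive integers with exponent $d$ in \eqref{eq:Schur}. For such a pair, $d=\la^j_a-b+\pi(x)$, so $(a,b)$ is a box of $\la^j$ exactly when $\pi(x)\leq d$. In the same way, $x\in B'\setminus B_j$ gives a factor indexed by $(k,j,-s)$ exactly when $\pi(x)\geq d$. As $x$ decreases, $\pi$ walks from $0$ to $d$, stepping down at $B_j\setminus B'$ and up at $B'\setminus B_j$. The factors correspond to the steps leading away from $d$. There is such a step exactly when there is a downward step, which proves \eqref{eq:beta}.

The simple reflection $s_i$ acts on multipartitions by exchanging $c-1$ and $c$ in every $B_j$, for all $c\equiv i$ modulo $e$. This reflects the weight $\Lambda-\al$ and preserves \eqref{eq:beta}. So we may assume that $\al=\al^+$.

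Suppose $x\in B_j\setminus B'$. If $j=k$, then $\la^j$ has a rim hook of content $s\delta$, so $0<s\leq m$. If $j\neq k$, then the first row of $\la^j$ contains boxes with charged contents $r_j,\dots,x$. The first column of $\la^k$, with charge $r_k+se$, contains boxes with charged contents $x+1,\dots,r_k+se$. One list may be empty, but together they cover the interval, so the triple is admissible.

For the converse, start with a single row in component $j$, of length $d+1$ if $j\neq k$ and of length $d$ if $j=k$. The triple occurs in it, and its content $\al'$ is at most $\al$. It suffices to show that, while $\eta=\al-\al'\neq0$, we can add a box and keep both properties. We have
\[(\Lambda-\al',\eta)=(\Lambda-\al,\eta)+(\eta,\eta)>0,\]
since both terms are nonnegative, and the first is positive when $\eta$ is a multiple of $\delta$. So for some $i$ in the support of $\eta$, there are more addable than removable $i$-boxes.

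Fix $x\in B_j\setminus B'$. At most one addable $i$-box removes $x$ from this set, either by moving the bead $x$ of $B_j$ to $x+1$, or by moving the bead $x-1$ of $B'$ to $x$. After this move, $x+1$ or $x-1$ respectively lies in $B_j\setminus B'$, unless the other set has a removable $i$-box in the same two positions. In that case there is a second addable $i$-box, and we add it instead.
\end{proof}

\subsection{KLR algebras}
For a polynomial $\sigma$ and parameters $\Bz$ over a commutative ring, let $R(\sigma,\Bz)$ be the cyclotomic KLR algebra of content $\al$, given by generators and relations \cite{Rou}. Its polynomials $Q_{ii'}$ are the products of the elements \eqref{eq:phi} linking two strands, and its cyclotomic polynomials are $\prod_{r_j=i}(y-z_j)$. Let $S^\circ=V[h,\Bz]$, with $h$ and the $z_j$ in degree 2, and let $R=R(y+h,\Bz)$ over $S^\circ$. The algebras $R^\Lambda_\al(h,\Bz)$ are its base changes.

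\begin{lemma}\label{lem:R}\hfill
\begin{enumerate}
\item The algebra $R$ is free of finite rank over $S^\circ$, with a basis of monomials in the generators. Its generic fiber is separable.
\item Each dot is a root of $E(y)=\prod_j\prod_{|t|\leq n}(y-z_j-th)$.
\item The generic fiber and the fiber at $(p,h,\Bz)$ have centers of the same dimension.
\item If $m<p$, then $R$ is separable at every height one prime other than $(h)$ and the $(w^+_{jks})$ for admissible triples.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber at $(p,h,\Bz)$ is the special fiber of $H_\al$ \cite{BK}. Choose a basis of it consisting of monomials. These span $R$ by the graded Nakayama lemma, and the same monomials in the generators of $A^\times$ form a basis of $H_\al$.

Over $V[1/p][[h,\Bz]]$, apply Lemma \ref{lem:transport} with Webster's exponential $1+y\mapsto(1+h)^{y/h}$, making the same change in the parameters $z_j$. This identifies $H_\al$ with the base change of $R$. Comparing ranks gives (1), and the eigenvalues of the $X_r$ give (2).

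Hu and Shi \cite[Thm.~1.4]{HS} prove that the center of an Ariki--Koike algebra with nonzero parameters, over any field, has dimension equal to the number of $\ell$-multipartitions of $n$; see also \cite{HMSW}. The dimension of the center of each block can only increase under specialization, so (3) follows.

For (4), we compare the discriminants of the reduced trace $\sum_\la\chi_\la$ in the monomial bases. Since $\tau$ is nondegenerate, the discriminant of $H_\al$ is a unit of $V[[h,\Bz]]$ times $\prod_\la\sch_\la^{d_\la^2}$, where $d_\la=\chi_\la(1)$. The discriminant of $R$ is homogeneous, being a constant multiple of that of the regular trace. The exponential isomorphism sends each generator and each parameter to itself plus terms of higher degree, so its determinant has constant term $1$. Hence the discriminant of $R$ is the lowest degree term of that of $H_\al$.

By Lemma \ref{lem:occur}, this term is a unit of $V$ times a product of factors $w^+_{jks}$ for admissible triples and factors $sh$ with $0<s\leq m<p$. At any other height one prime it is a unit. After extending the valuation ring so as to split the generic fiber, an order with unit discriminant is maximal, and so is a product of matrix algebras.
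\end{proof}

In particular, (a) implies (b) in Theorem \ref{thm:cyc}.

\subsection{Obstructions}

\begin{lemma}\label{lem:homog}
Suppose that $H_\al$, with generic parameters over an algebraically closed field $\K$ of any characteristic, has a graded form. Then the $\sch_\la$ are unit multiples of homogeneous elements, all of the same degree.
\end{lemma}
\begin{proof}
The trace forms on $H_\al$ are a free module of rank one over its center, which is a local ring. They are generated by homogeneous forms, so some homogeneous form $\tau'$ is $\tau$ times a central unit. Thus $\tau'=\sum\chi_\la/\sch'_\la$, with $\sch'_\la$ a unit multiple of $\sch_\la$. The grading gives an action of $\K^\times$, which permutes the $\chi_\la$. It fixes each of them, since $\K^\times$ is divisible. As it scales $\tau'$ by a character, it scales every $\sch'_\la$ by the inverse character.
\end{proof}

\begin{proposition}
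In Theorem \ref{thm:cyc}, (b) implies (c).
\end{proposition}
\begin{proof}
We may assume that $\K$ is algebraically closed. By Lemmas \ref{lem:occur} and \ref{lem:homog}, each $w^\times_{jks}$ for an admissible triple divides a homogeneous element, and so is homogeneous up to a unit. If $m<p$, then (c) follows from Lemmas \ref{lem:bad} and \ref{lem:cycles}.

Suppose that $m\geq p$. We will contradict Lemma \ref{lem:homog} by finding two Schur elements with different orders at the maximal ideal. In characteristic $0$, every nonunit factor of \eqref{eq:Schur} has order one, and $H_\al$ has a graded form. So the number of nonunit factors is the same for all $\la$ in the block, as is also shown in \cite{CJ2}. In characteristic $p$, the only change is that the factor of a hook of length $se$ has order equal to the largest power of $p$ dividing $s$. So the order of $\sch_\la$ is a constant plus
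\begin{equation}\label{eq:excess}
\sum_{a\geq1}(p^a-p^{a-1})\cdot\#\{\text{hooks of $\la$ of length divisible by $p^ae$}\}.
\end{equation}

By Lemma \ref{lem:occur}, some $\la$ has a component of $e$-weight $w\geq p$. We can replace the $e$-quotient of this component by any $e$-multipartition of $w$ without leaving the block. Hooks of length $se$ correspond to hooks of length $s$ in the quotient. A single row has $\lfloor w/p^a\rfloor$ hooks of length divisible by $p^a$, which is the largest possible number for every $a$.

Now write $w=up+c$ with $0\leq c<p$. Take the pair of $p$-cores $((p-1),(1))$ if $c=0$, and $((p,1),(c-1))$ otherwise, and add $(u-1)p$ boxes to its first row. This quotient has only $u-1$ hooks of length divisible by $p$, so it gives a strictly smaller value of \eqref{eq:excess}.
\end{proof}

\subsection{Isomorphisms}
We use the usual relation between deformations and Hochschild cochains \cite{Ger}.

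\begin{lemma}\label{lem:rigid}
Let $\sum_{d\geq0}\ep^dc_d$ be a formal deformation of the product on $R$, with $c_d$ homogeneous of degree $2d$. Suppose it is trivial modulo each power of $\ep$ after localizing at any height one prime of $S^\circ$. Then it is trivialized by a map $1+\sum_{d\geq1}\ep^df_d$, with $f_d$ homogeneous of degree $2d$.
\end{lemma}
\begin{proof}
Let $(C^\bullet,\partial)$ be the Hochschild complex of $R$ over $S^\circ$. By Lemma \ref{lem:R}(3), the graded module $\bar C^1=C^1/\partial C^0$ has generic and special fibers of the same dimension, so it is free. The map $\partial\colon\bar C^1\to C^2$ is generically injective by separability, hence injective. In particular, every derivation of a localization $R_\fp$ over $S^\circ_\fp$ is inner.

Suppose a 2-cocycle is a coboundary at every height one prime. Its local primitives in $\bar C^1_\fp$ agree generically, by injectivity. Since $S^\circ$ is normal and $\bar C^1$ is free, they come from an element of $\bar C^1$. So the cocycle is a coboundary.

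Now assume inductively that $c_1=\dots=c_{d-1}=0$, so that $c_d$ is a cocycle. Choose a trivialization $1+\ep^kf+\cdots$ at $\fp$ modulo $\ep^{d+1}$. If $k<d$, then $f$ is a derivation, and we can remove it by composing with conjugation by an element $1+\ep^ka$. So we may take $k=d$, and then $c_d=\partial f$. By the previous paragraph, $c_d$ is a coboundary over $S^\circ$. Using a homogeneous primitive, we remove $c_d$ and continue.
\end{proof}

Next we match the walls in the parameter space. This is possible in the exceptional case, although the affine algebras are not isomorphic there.

\begin{lemma}\label{lem:match}
If (c) holds, there are $z'_j\in V[[h,\Bz]]$, congruent to $z_j$ modulo $(h,\Bz)^2$, such that $w^+_{jks}(\Bz)$ divides $w^\times_{jks}(\Bz')$ for every admissible triple.
\end{lemma}
\begin{proof}
We take $z'_j=\beta(z_j)-1$, where $\beta=\exp_F$ for some $F$ of degree less than $p$. The case $s=0$ is automatic, so by symmetry we may assume $s>0$. Counting the integers congruent to $e-1$ in the interval gives $s\leq m_k$.

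If $\nu<p$, take $F$ as in \eqref{eq:F}. Then $L\beta$ vanishes at $z_k-h,\dots,z_k-sh$. So $\beta(z_k)=(1+h)^s\beta(z_k-sh)$, which gives the divisibility.

In the exceptional case, $s=1$. Choose a label $i$ with $a_i=1$ such that $J_1=\{j\mid r_j<i\}$ and $J_2=\{j\mid r_j>i\}$ are both nonempty. Put $W_c=\prod_{j\in J_c}(y-z_j)$, and
\[F=W_2\cdot\Delta W_1/|J_1|.\]
This is monic of degree $p-1$ over $S^\circ$, since $0<|J_1|<p$. It is enough to show that $F(z_j)=0$ modulo $z_k-z_j-h$. This is clear if $j\in J_2$. If $j\in J_1$, then admissibility forces $k\in J_1$, and so $h\,\Delta W_1(z_j)\equiv W_1(z_k)-W_1(z_j)=0$.
\end{proof}

\begin{proposition}\label{prop:cyc-iso}
If (c) holds, then over $V[[h,\Bz]]$ the block $H_\al$ with parameters $\PQ_j=\pq^{r_j}(1+z'_j)$ is isomorphic to $R^\Lambda_\al(h,\Bz)$.
\end{proposition}
\begin{proof}
We first connect the two algebras by a deformation. Give $\ep$ degree $-2$, and put
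\[\sigma_\ep(y)=(1+\ep h)y+h,\qquad z_j^\ep=\ep^{-1}z'_j(\ep h,\ep\Bz),\qquad R_\ep=R(\sigma_\ep,\Bz^\ep).\]
We work modulo an arbitrary power of $\ep$. The algebra $R_\ep$ is graded and reduces to $R$ at $\ep=0$.

A polynomial $b$ congruent to $y$ modulo $\ep$ is invertible under composition, and its divided difference is a unit. The proof of Lemma \ref{lem:transport}, applied to the uncompleted polynomial representation, gives an isomorphism
\begin{equation}\label{eq:conj}
R(\sigma,\Bz)\cong R(b^{-1}\circ\sigma\circ b,\ b^{-1}(\Bz))
\end{equation}
which is the identity modulo $\ep$. After inverting $p$, we can take $1+\ep b(y)=(1+\ep h)^{y/h}$. This gives $R_\ep\cong R(y+h,\Bz'')$, where $z''_j=b^{-1}(z_j^\ep)$. The latter algebra is a base change of $R$. So the monomials of Lemma \ref{lem:R}, which span $R_\ep$, are linearly independent, and $R_\ep$ is a homogeneous formal deformation of $R$. By Lemma \ref{lem:match}, for each admissible triple we have
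\begin{equation}\label{eq:rho}
w^+_{jks}(\Bz'')=\rho\, w^+_{jks}(\Bz)\quad\text{for some $\rho\equiv1$ modulo $\ep$.}
\end{equation}

We now check that $R_\ep$ is trivial at each height one prime $\fp$. This is automatic where $R$ is separable. By Lemma \ref{lem:R}(4), we may therefore assume that $\fp=(h)$ or that $\fp=(w^+_{jks})$ for an admissible triple. The residue characteristic is then $0$, so we can work with $R(y+h,\Bz'')$.

In the first case put $\rho_l=1$ for all $l$. In the second put $\rho_j=\rho_k=\rho$, and $\rho_l=1$ for the other $l$. To each point $z_l+th$ with $|t|\leq n+1$, attach the affine function
\[b_{l,t}(y)=z''_l+th+\rho_l(y-z_l-th).\]
Points which are congruent modulo $\fp$ have the same function; in the second case this is \eqref{eq:rho}. By the Chinese remainder theorem, there is a polynomial $b$, congruent to $y$ modulo $\ep$, which agrees with the function of each congruence class modulo the product of the $(y-z_l-th)^2$ over that class. Then
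\[b(z_l)=z''_l,\qquad b(y+h)\equiv b(y)+h\pmod{E(y)^2}.\]
So \eqref{eq:conj} gives $R(y+h,\Bz'')\cong R(\sigma',\Bz)$, where $\sigma'\equiv y+h$ modulo $E^2$ and modulo $\ep$.

The KLR relations involve $\sigma'$ only through its values at the dots and its first divided differences. By Lemma \ref{lem:R}(2), these agree in $R(y+h,\Bz)$ with those of $y+h$. Hence there is a homomorphism $R(\sigma',\Bz)\to R(y+h,\Bz)$ fixing the generators. It is the identity modulo $\ep$, so it is an isomorphism. This proves triviality at $\fp$.

Lemma \ref{lem:rigid} now trivializes $R_\ep$ over $S^\circ[[\ep]]$. In the monomial basis, the coefficients of $\ep^d$ in the structure constants, the generators and the trivialization have degree at least $2d$ minus a constant. So we may set $\ep=1$ over $V[[h,\Bz]]$. We find that $R^\Lambda_\al(h,\Bz)$ is a quotient of the $(h,\Bz)$-adic completion of $R(\sigma_1,\Bz')$. By Proposition \ref{prop:Hecke}, so is $H_\al$. This completion is spanned by our monomials, and both quotients are free of rank equal to their number. So both quotient maps are isomorphisms.
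\end{proof}

The change of variables $\Bz\mapsto\Bz'$ is invertible, so base change along $V\to\K$ shows that (c) implies (a). By Hensel's lemma, $V$ also maps to any complete Noetherian local ring with residue field $\K$. Specializing $h\mapsto\pq^e-1$ and $z'_j\mapsto\pq^{-r_j}\PQ_j-1$ gives the last assertion of Theorem \ref{thm:cyc}, and completes its proof.

\end{document}
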